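\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\A{\mathbf{A}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\ra{\rightarrow}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}

\begin{document}

\begin{abstract}
 We prove Orlov's rationality conjecture, in every dimension, for exceptional sequences of line bundles whose successive quotients are globally generated, and we obtain a necessary and sufficient criterion for rationality. We also treat strong sequences whose successive quotients are only effective.
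\end{abstract}

\title[Line bundles and rationality]{Ordered exceptional sequences of line bundles and rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety whose derived category is generated by an exceptional sequence. Homologically, $X$ looks as if it were assembled from cells, and Orlov conjectured that it must be rational. It is not clear where the coordinates on $X$ are supposed to come from, and in general there are none. This was shown by X.~Lin, N.~Zhang and S.~Zhang, see Theorem 1.5 of \cite{LZZ26}:

\begin{thm}
 There is a smooth projective complex fourfold which has a full strong exceptional sequence of vector bundles and is not stably rational.
\end{thm}

Their sequence contains bundles of higher rank. A sequence of line bundles has a better chance of producing coordinates, since the ratio of two morphisms between the same line bundles is a rational function. Question 1.12(b) of \cite{LZZ26} asks whether a variety with a full exceptional sequence of line bundles is rational. The positive answers recorded there are for surfaces, for threefolds of Picard number at most two, and for Fano fourfolds of Picard number one.

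In this paper we put no bound on the dimension or the Picard number. We ask instead that the line bundles increase. The \emph{steps} of a sequence of line bundles, $(L_0,\ldots,L_m)$, are the quotients $L_i \otimes L_{i-1}^{-1}$. We shall need less than fullness. Call an exceptional sequence \emph{generically full} if the triangulated subcategory that it generates contains the structure sheaf of a general point. Our main result is the following.

\begin{thm}
 A smooth projective complex variety which has a generically full exceptional sequence of line bundles with globally generated steps is rational. Conversely, every rational variety has a smooth projective model with such a sequence.
\label{thm:1}
\end{thm}

The sequence is not assumed to be strong. If it is full, we can identify the variety itself. By a \emph{tower of projective bundles} we mean a variety obtained from a point by repeatedly passing to the projectivization of a vector bundle.

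\begin{thm}
 A smooth projective complex variety has a full exceptional sequence of line bundles with globally generated steps if and only if it is a tower of projective bundles.
\label{thm:2}
\end{thm}

For strong sequences, one can allow the steps to have base points and fixed components, or even to be rigid.

\begin{thm}
 Let $X$ be a smooth projective complex variety of dimension at least two. Assume that $X$ has a generically full strong exceptional sequence of line bundles, each step of which has a nonzero section. Then $X$ is birational to $\P^2 \times W$ for some variety $W$.
\label{thm:3}
\end{thm}

In dimension three this is enough:

\begin{cor}
 A complex threefold is rational if and only if it has a smooth projective model satisfying the hypothesis of theorem \ref{thm:3}.
\label{cor:1}
\end{cor}

These results do not answer the question of \cite{LZZ26} in full. We say nothing about sequences which have a step with no sections, and in dimension four or more we do not know whether the hypothesis of theorem \ref{thm:3} implies rationality. Remark \ref{rmk:missing} identifies a vanishing statement that would suffice.

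The closest earlier work concerns surfaces. Hille and Perling made a systematic study of exceptional sequences of line bundles through their steps, see \cite{HP11}. Brown and Shipman proved that a surface with a full strong exceptional sequence of line bundles is rational, \cite{BS17}, and Lin and Zhang removed the assumption of strongness, see \cite{LZ26} and section 1.2 of \cite{LZZ26}.

Our argument has two parts. The first adapts Rouquier's proof that the dimension of a variety is a lower bound for the dimension of its derived category, \cite{Rou08}. Tangent vectors at a point are morphisms in the derived category, and independent vectors have nonzero composition. On the other hand, a tangent vector is invisible to any stretch of the sequence whose linear system contracts it. Playing these facts against each other, we cut the sequence into $n = \dim X$ consecutive stretches whose linear systems have images of dimension at least $n, n-1, \ldots, 1$. The second part counts the common zeros of $n$ sections, one from each stretch, with the Koszul complex. Each term that could contribute a second point is killed either by a vanishing theorem or by exceptionality.

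The paper is organized as follows. Section \ref{sec:prelim} fixes notation and recalls the results that we quote. In section \ref{sec:ghost}, we determine when a tangent vector is invisible to a stretch of the sequence. Section \ref{sec:cut} cuts the sequence into stretches, and section \ref{sec:koszul} contains the count. In section \ref{sec:free}, we prove theorems \ref{thm:1} and \ref{thm:2}. In section \ref{sec:eff}, we deal with fixed components and prove theorem \ref{thm:3} and its corollary.

\section{Preliminaries}
\label{sec:prelim}

Varieties are irreducible and defined over $\C$. Throughout, $X$ is a smooth projective variety of dimension $n \geq 1$ and $D^b(X)$ is its bounded derived category of coherent sheaves. We write $\langle E_0,\ldots,E_m \rangle$ for the smallest strictly full triangulated subcategory containing the $E_i$. We often use additive notation for line bundles.

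A sequence of line bundles, $(L_0,\ldots,L_m)$, on $X$ is exceptional if $H^q(X,\cO_X) = 0$ for $q > 0$ and
\begin{equation}
 H^q(X,L_i - L_j) = 0 \quad \text{for all } q \text{ and all } i < j.
\label{eq:exc}
\end{equation}
It is strong if, in addition, $H^q(X,L_j - L_i) = 0$ for $q > 0$ and $i < j$. It is full if $\langle L_0,\ldots,L_m \rangle = D^b(X)$.

\begin{defn}
 An exceptional sequence of line bundles is \textbf{effective} if each step, $L_i - L_{i-1}$, has a nonzero section, and \textbf{free} if each step is globally generated. It is \textbf{generically full} if $\cO_x \in \langle L_0,\ldots,L_m \rangle$ for all closed points $x$ of a nonempty open subset of $X$.
\end{defn}

Free sequences are effective. If $\mu: Y \ra X$ is a birational morphism from a smooth projective variety, then $R\mu_*\cO_Y = \cO_X$. Hence \eqref{eq:exc} and Serre duality give
\begin{equation}
 H^q(Y,K_Y + \mu^*(L_j - L_i)) = 0 \quad \text{for all } q \text{ and all } i < j.
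\label{eq:adj}
\end{equation}

For a globally generated line bundle, $M$, let $\nu(M)$ be the dimension of the image of the morphism defined by $|M|$. If $M'$ is also globally generated, then $\nu(M+M') \geq \nu(M)$. We use the following form of the Kawamata--Viehweg vanishing theorem, see section 4.3 of \cite{Laz04}.

\begin{thm}
 If $M$ is a globally generated line bundle on a smooth projective variety $Y$, then $H^q(Y,-M) = 0$ for $q < \nu(M)$.
\label{thm:vanish}
\end{thm}

In section \ref{sec:eff}, we need a result of Koll\'ar, Proposition 7.6 of \cite{Kol86}.

\begin{thm}
 Let $g: Y \ra Z$ be a surjective morphism of smooth projective varieties with connected fibers, and let $d = \dim Y - \dim Z$. Then $R^dg_*\omega_Y \cong \omega_Z$.
\label{thm:kollar}
\end{thm}

The proof of theorem \ref{thm:2} uses the cone and contraction theorems and the three facts below. Recall that the length, $\ell(R)$, of a $K_X$-negative extremal ray $R$ is the least value of $-K_X \cdot C$ over rational curves $C$ with class in $R$.
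\begin{itemize}
 \item (Ionescu and Wi\'sniewski, see Theorem 1.1 of \cite{Wis91}.) If $E$ is the locus covered by the curves in $R$, and $F$ is an irreducible component of a nontrivial fiber of the contraction of $R$, then $\dim E + \dim F \geq n + \ell(R) - 1$.
 \item (Kobayashi and Ochiai, \cite{KO73}.) If $F$ is smooth and projective of dimension $k$, $H$ is ample, and $-K_F = (k+1)H$, then $(F,H) \cong (\P^k,\cO(1))$.
 \item (Fujita, Lemma 2.12 of \cite{Fuj87}.) Let $\pi: X \ra Z$ be a surjective morphism onto a normal projective variety, all of whose fibers have pure dimension $k$. If $H$ is ample on $X$ and $(F,H|_F) \cong (\P^k,\cO(1))$ for a general fiber $F$, then $Z$ is smooth and $X$ is the projectivization of the vector bundle $\pi_*H$.
\end{itemize}

\section{Tangent vectors as ghosts}
\label{sec:ghost}

\begin{defn}
 Let $\cA$ be a triangulated subcategory of $D^b(X)$. A morphism, $u: F \ra F'$, is an \textbf{$\cA$-ghost} if $u \circ \alpha = 0$ for every $A \in \cA$ and every $\alpha: A \ra F$.
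\end{defn}

Shifts of $\cA$-ghosts are $\cA$-ghosts. The next statement is a form of the well-known ghost lemma, see \cite{Rou08}.

\begin{lem}
 Let $\cA = \langle \cA_1,\ldots,\cA_p \rangle$ be a semiorthogonal decomposition. If $u_k$ is an $\cA_k$-ghost for each $k$ and $u_1 \circ \cdots \circ u_p$ is defined, then this composition is an $\cA$-ghost.
\label{lem:ghost}
\end{lem}

\proof Let $\alpha$ be a morphism from $A \in \cA$ to the source of $u_p$. There is a triangle $A_p \ra A \ra A'$ with $A_p \in \cA_p$ and $A' \in \langle \cA_1,\ldots,\cA_{p-1} \rangle$. The morphism $u_p \circ \alpha$ vanishes on $A_p$, so it factors through $A'$. By induction on $p$, it is killed by $u_1 \circ \cdots \circ u_{p-1}$. \qed

For a closed point $x \in X$, the Yoneda algebra $\Ext^*(\cO_x,\cO_x)$ is the exterior algebra on $T_xX$. A nonzero vector $v \in T_xX$ determines a subscheme, $W_v$, of length two, and the morphism $v: \cO_x \ra \cO_x[1]$ is the class of the extension
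\begin{equation}
 0 \ra \cO_x \ra \cO_{W_v} \ra \cO_x \ra 0.
\label{eq:ext}
\end{equation}

For the rest of this section and the next, $(L_0,\ldots,L_m)$ is an effective exceptional sequence. Choose nonzero morphisms $e_i: L_{i-1} \ra L_i$, and let $U \subset X$ be the open set on which none of them vanishes. For $a \leq b$, set
\begin{displaymath}
 V_{ab} = \{ s/(e_b \cdots e_{a+1}) : s \in \Hom(L_a,L_b) \} \subset H^0(U,\cO_U),
\end{displaymath}
and set $\cA_{ab} = \langle L_a,\ldots,L_b \rangle$. Each $V_{ab}$ contains the constants, and $V_{aa} = \C$. Composing with the $e_i$ shows that
\begin{displaymath}
 V_{ij} \subset V_{ab} \quad \text{for } a \leq i \leq j \leq b.
\end{displaymath}
Let $r(a,b)$ be the dimension of the image of the rational map defined by $|L_b - L_a|$. The elements of $V_{ab}$ are the affine coordinates of this map on $U$. So, for a general point $x \in U$, the space
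\begin{displaymath}
 N_{ab}(x) = \{ v \in T_xX : v(f) = 0 \text{ for all } f \in V_{ab} \}
\end{displaymath}
has dimension $n - r(a,b)$.

\begin{lem}
 Assume that the sequence is strong. For any $x \in U$, every $v \in N_{ab}(x)$ is an $\cA_{ab}$-ghost.
\label{lem:strongghost}
\end{lem}

\proof We may assume that $v \neq 0$. Let $T = L_a \oplus \cdots \oplus L_b$ and $\Lambda = \End(T)$, and consider the functor $\Psi = \RHom(T,-)$ from $D^b(X)$ to the derived category of right $\Lambda$-modules. Since the sequence is strong, $\Psi(T) = \Lambda$. Therefore,
\begin{displaymath}
 \Hom(A,F) \ra \Hom(\Psi A,\Psi F)
\end{displaymath}
is bijective for all $F$ whenever $A$ is a shift of a summand of $T$, and hence whenever $A \in \cA_{ab}$. It suffices to show that $\Psi(v) = 0$.

Trivialize $L_a$ near $x$, and use the $e_i$ to trivialize the other summands of $T$. For a finite subscheme $W$ supported at $x$, the complex $\Psi(\cO_W)$ is the module
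\begin{displaymath}
 \bigoplus_{i=a}^b H^0(W,\cO_W).
\end{displaymath}
A morphism $L_i \ra L_j$ acts from the $j$-th summand to the $i$-th by multiplication by the corresponding element of $V_{ij}$. Since $V_{ij} \subset V_{ab}$, all of these functions are constant on $W_v$. Thus, the constants in each summand form a submodule of $\Psi(\cO_{W_v})$, and this submodule splits the image of \eqref{eq:ext} under $\Psi$. \qed

If the sequence is not strong, $\cA_{ab}$ is no longer governed by $\Lambda$. For free sequences, we can restrict to a fiber instead.

\begin{lem}
 Let $\Phi$ be a smooth projective variety. For any closed point $x \in \Phi$, every $v \in T_x\Phi$ is a ghost for $\langle \cO_{\Phi} \rangle \subset D^b(\Phi)$.
\label{lem:unipotent}
\end{lem}

\proof Since $\End(\cO_{\Phi}) = \C$, the class of iterated extensions of $\cO_{\Phi}$ is closed under kernels, cokernels and extensions, see section 1.2 of \cite{Rin76}. Hence, the cohomology sheaves of any $B \in \langle \cO_{\Phi} \rangle$ lie in this class, and so they are locally-free. Morphisms from $B$ to shifts of $\cO_x$ can be computed on an affine neighborhood of $x$. There, $B$ is the sum of its shifted cohomology sheaves, and any $\alpha: B \ra \cO_x$ factors through the summand $\mathcal{H}^0(B)$. As $\Ext^1(\mathcal{H}^0(B),\cO_x) = 0$, we get $v \circ \alpha = 0$. \qed

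\begin{lem}
 Assume that the sequence is free. For a general $x \in U$, every $v \in N_{ab}(x)$ is an $\cA_{ab}$-ghost.
\label{lem:freeghost}
\end{lem}

\proof The linear system $|L_b - L_a|$ defines a morphism. Let $\iota: \Phi \ra X$ be the inclusion of the connected component, through $x$, of a fiber of this morphism. By generic smoothness, $\Phi$ is smooth and $T_x\Phi = N_{ab}(x)$. The bundle $L_b - L_a$ is trivial on $\Phi$, and its section $e_b \cdots e_{a+1}$ does not vanish at $x$. So this section vanishes nowhere on $\Phi$, and $L_i|_{\Phi} \cong L_a|_{\Phi}$ for $a \leq i \leq b$. Consequently, $L\iota^*$ takes $\cA_{ab}$ into $\langle L_a|_{\Phi} \rangle$.

The morphism $v$ is the pushforward of the corresponding morphism on $\Phi$. By lemma \ref{lem:unipotent}, twisted by $L_a|_{\Phi}$, the latter is a ghost for $\langle L_a|_{\Phi} \rangle$. The result follows from the adjunction between $L\iota^*$ and $\iota_*$. \qed

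\section{Cutting the sequence}
\label{sec:cut}

\begin{prop}
 Let $(L_0,\ldots,L_m)$ be a generically full exceptional sequence of line bundles on $X$ which is either free, or strong and effective. Then there are indices
\begin{displaymath}
 0 = a_0 < a_1 < \cdots < a_n = m
\end{displaymath}
with $r(a_{k-1},a_k) \geq n-k+1$ for $1 \leq k \leq n$.
\label{prop:cut}
\end{prop}

\proof Set $a_0 = 0$. For $k = 1,\ldots,n$ in turn, let $a_k$ be the least index, $b > a_{k-1}$, with $r(a_{k-1},b) \geq n-k+1$. Assume that this process breaks down at some $p \leq n$, so that $a_0,\ldots,a_{p-1}$ exist and $a_p$ does not. The intervals
\begin{displaymath}
 I_k = [a_{k-1},a_k - 1] \text{ for } k < p, \qquad I_p = [a_{p-1},m]
\end{displaymath}
partition $[0,m]$. Index $r$, $N$ and $\cA$ by intervals in place of their endpoints. By construction, $r(I_k) \leq n-k$ for $1 \leq k \leq p$, and we have a semiorthogonal decomposition
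\begin{displaymath}
 \cA_{0m} = \langle \cA_{I_1},\ldots,\cA_{I_p} \rangle.
\end{displaymath}

Take a general point $x \in U$. Then $\cO_x \in \cA_{0m}$ and $\dim N_{I_k}(x) \geq k$. Choosing them one at a time, we find linearly independent vectors $v_k \in N_{I_k}(x)$, for $1 \leq k \leq p$. By lemma \ref{lem:strongghost} or lemma \ref{lem:freeghost}, $v_k$ is an $\cA_{I_k}$-ghost. By lemma \ref{lem:ghost}, the Yoneda product
\begin{displaymath}
 v_1 \cdots v_p: \cO_x \ra \cO_x[p]
\end{displaymath}
is an $\cA_{0m}$-ghost. Its source lies in $\cA_{0m}$, so it is zero. But it equals $v_1 \wedge \cdots \wedge v_p \neq 0$.

Thus, $a_1,\ldots,a_n$ all exist. Replacing $a_n$ by $m$ does not decrease $r(a_{n-1},a_n)$. \qed

\begin{eg}
 For $(\cO,\ldots,\cO(n))$ on $\P^n$, we get $a_k = k$. For the sequence $(\cO,\cO(1,0),\cO(1,1),\cO(2,1))$ on $\P^1 \times \P^1$, we get $a_1 = 2$ and $a_2 = 3$. The two linear systems are $|\cO(1,1)|$ and $|\cO(1,0)|$, and both inequalities are equalities.
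\end{eg}

\section{A Koszul count}
\label{sec:koszul}

In this section, $Y$ is a smooth projective variety of dimension $n$, and $M_1,\ldots,M_n$ are globally generated line bundles on $Y$ with
\begin{equation}
 \nu(M_k) \geq n-k+1.
\label{eq:ranks}
\end{equation}
For $T \subset \{1,\ldots,n\}$, set $M_T = \sum_{k \in T} M_k$. We also set $G_l = M_l + \cdots + M_n$. The point of \eqref{eq:ranks} is that the vanishing theorem takes care of every $M_T$ other than the $G_l$.

\begin{lem}
 Let $T$ be nonempty with least element $l$. If $T \neq \{l,\ldots,n\}$, then $H^{|T|}(Y,-M_T) = 0$.
\label{lem:gap}
\end{lem}

\proof We have $|T| < n-l+1 \leq \nu(M_l) \leq \nu(M_T)$. Apply theorem \ref{thm:vanish}. \qed

\begin{prop}
 Let $1 \leq p \leq n$, and assume that
\begin{equation}
 H^{n-l+1}(Y,-G_l) = 0
\label{eq:tail}
\end{equation}
for $1 \leq l \leq p$. Then there are algebraically independent functions $f_1,\ldots,f_n$, with $f_k$ a ratio of two sections of $M_k$, so that
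\begin{displaymath}
 \C(Y) = K'(f_1,\ldots,f_p),
\end{displaymath}
where $K'$ is the algebraic closure of $\C(f_{p+1},\ldots,f_n)$ in $\C(Y)$. Moreover, the intersection number $M_1 \cdots M_n$ is positive.
\label{prop:koszul}
\end{prop}

\proof Fix a nonzero section $t_k$ of each $M_k$, and let $Y^{\circ}$ be the open set on which no $t_k$ vanishes. Given a tuple $s = (s_k) \in \prod_k H^0(Y,M_k)$, let $\Gamma(s)$ be the zero scheme of $s_1,\ldots,s_n$, and let $S(s)$ be the zero scheme of $s_{p+1},\ldots,s_n$. If $p = n$, then $S(s) = Y$. By Bertini's theorem, there is a dense open set of tuples, $\Omega$, for which $\Gamma(s)$ is finite, $S(s)$ is smooth of pure dimension $p$, and every component of $S(s)$ meets $Y^{\circ}$.

Take $s \in \Omega$. The Koszul complex of $s_1,\ldots,s_n$ resolves $\cO_{\Gamma(s)}$. It has one term, $-M_T$, in degree $-|T|$ for each subset $T$. The terms with $T \subset \{p+1,\ldots,n\}$ form a subcomplex which resolves $\cO_{S(s)}$. The terms of the quotient complex are those for which $T$ has an element less than or equal to $p$. For such $T$, the group $H^{|T|}(Y,-M_T)$ vanishes, either by lemma \ref{lem:gap} or by \eqref{eq:tail}. Hence, the quotient complex has no hypercohomology in degree zero, and the restriction map
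\begin{displaymath}
 H^0(\cO_{S(s)}) \ra H^0(\cO_{\Gamma(s)})
\end{displaymath}
is surjective. So the number of points of $\Gamma(s)$ is at most the number of components of $S(s)$.

At a general point of $Y^{\circ}$, the differentials of the functions $s_k/t_k$, as $s_k$ varies, form a space of dimension $\nu(M_k)$. By \eqref{eq:ranks}, we can choose $s_n,s_{n-1},\ldots,s_1$, in this order, so that the $n$ differentials are independent. This is an open condition, so we may also assume that $s \in \Omega$. Set $f_k = s_k/t_k$. Then $f = (f_1,\ldots,f_n): Y^{\circ} \ra \A^n$ is dominant. Let
\begin{displaymath}
 d = [\C(Y):\C(f_1,\ldots,f_n)], \qquad d' = [K':\C(f_{p+1},\ldots,f_n)].
\end{displaymath}
For general $c \in \A^n$, the tuple $s^c = (s_k - c_kt_k)$ lies in $\Omega$. The scheme $\Gamma(s^c)$ contains the $d$ points of $f^{-1}(c)$. In particular, $M_1 \cdots M_n \geq d > 0$. The scheme $S(s^c) \cap Y^{\circ}$ is a general fiber of $(f_{p+1},\ldots,f_n)$, so $S(s^c)$ has $d'$ components. Therefore, $d \leq d'$.

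Since $f_1,\ldots,f_p$ are algebraically independent over $K'$, the field $K'(f_1,\ldots,f_p)$ has degree $d'$ over $\C(f_1,\ldots,f_n)$. It must then be all of $\C(Y)$. \qed

We also record a numerical consequence of the first of the conditions \eqref{eq:tail}.

\begin{lem}
 If $H^n(Y,-G_1) = 0$, then $K_Y + G_1$ is not nef.
\label{lem:notnef}
\end{lem}

\proof Let $C$ be the intersection of general members of $|M_2|,\ldots,|M_n|$. It is a smooth curve, possibly disconnected, and $M_1 \cdot C > 0$ by proposition \ref{prop:koszul} with $p = 1$. The Koszul resolution of $\cO_C(-M_1)$ has the terms $-M_T$, for $T$ containing $1$, in degree $1-|T|$. For these $T$ we have $\nu(M_T) = n$. Hence, $H^q(Y,-M_T) = 0$ for all $q \leq |T|$, by theorem \ref{thm:vanish} and the hypothesis. It follows that $\cO_C(-M_1)$ has no cohomology, so $\chi(\cO_C) = M_1 \cdot C$. By adjunction,
\begin{displaymath}
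 (K_Y + G_1) \cdot C = -2\chi(\cO_C) + M_1 \cdot C = -M_1 \cdot C < 0.
\end{displaymath}
\qed

\section{Globally generated steps}
\label{sec:free}

Let $(L_0,\ldots,L_m)$ be a free and generically full exceptional sequence on $X$. Take the indices $a_k$ from proposition \ref{prop:cut}, and set
\begin{displaymath}
 M_k = L_{a_k} - L_{a_{k-1}}.
\end{displaymath}
These bundles are globally generated and satisfy \eqref{eq:ranks}. Their sums telescope:
\begin{displaymath}
 G_l = L_m - L_{a_{l-1}}.
\end{displaymath}
So \eqref{eq:exc} gives \eqref{eq:tail} for every $l$.

\begin{proof}[Proof of theorem \ref{thm:1}]
 Apply proposition \ref{prop:koszul} with $Y = X$ and $p = n$. Here $K' = \C$, so $\C(X) = \C(f_1,\ldots,f_n)$.

 Conversely, a rational variety of dimension $n$ has a smooth projective model with a birational morphism $\mu: X \ra \P^n$. The functor $L\mu^*$ is full and faithful, so the pullback of Beilinson's sequence, $(\cO,\ldots,\cO(n))$, is a strong exceptional sequence. It is free. It generates $L\mu^*D^b(\P^n)$, which contains $\cO_x$ for every $x$ in the open set where $\mu$ is an isomorphism.
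\end{proof}

We now turn to full sequences.

\begin{lem}
 Let $(L_0,\ldots,L_m)$ be a full and free exceptional sequence on $X$. Then $X$ is the projectivization, $\pi: X \ra Z$, of a vector bundle of rank $k+1 \geq 2$ on a smooth projective variety $Z$. Exactly $k$ of the steps restrict to $\cO(1)$ on the fibers of $\pi$, and the others are pulled back from $Z$.
\label{lem:bundle}
\end{lem}

\proof Let $D = L_m - L_0$. This is the sum of the steps, so it is nef. By lemma \ref{lem:notnef}, $K_X + D$ is not nef. The cone theorem gives a $K_X$-negative extremal ray $R$ on which $K_X + D$ is negative. Let $\pi: X \ra Z$ be its contraction, and let $C_0$ be a rational curve in $R$ with $-K_X \cdot C_0 = \ell(R)$. Let $k$ be the number of steps that are positive on $R$. The other steps are pulled back from $Z$, and
\begin{displaymath}
 \ell(R) - 1 \geq D \cdot C_0 \geq k.
\end{displaymath}

Let $F$ be an irreducible component of a nontrivial fiber of $\pi$, and let $A$ be ample on $X$. The restrictions $L_i|_F$ fall into at most $k+1$ isomorphism classes. So the polynomials $t \mapsto \chi(F,L_i + tA)$ span a space of dimension at most $k+1$. Since the classes of the $L_i$ generate $K_0(X)$, this space contains the polynomials $t \mapsto \chi(F,(t+j)A)$ for all integers $j$. These are the translates of a polynomial of degree $\dim F$, and they span a space of dimension $\dim F + 1$. Hence, $\dim F \leq k$.

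With $E$ the locus of $R$, the inequality of Ionescu and Wi\'sniewski now gives
\begin{displaymath}
 n + k \geq \dim E + \dim F \geq n + \ell(R) - 1 \geq n + k.
\end{displaymath}
Thus, $E = X$, every fiber of $\pi$ has pure dimension $k \geq 1$, $\ell(R) = k+1$, and $D \cdot C_0 = k$. Each of the $k$ positive steps has degree one on $C_0$. Add a sufficiently ample line bundle from $Z$ to one of them to get an ample $H$ with $H \cdot C_0 = 1$. Then $K_X + (k+1)H$ is pulled back from $Z$. By the theorem of Kobayashi and Ochiai, a general fiber, polarized by $H$, is $(\P^k,\cO(1))$. Fujita's lemma finishes the proof. \qed

\begin{proof}[Proof of theorem \ref{thm:2}]
 We use induction on the dimension, the case of a point being trivial. Assume that $X$ has a full and free exceptional sequence. Let $\pi: X \ra Z$ and $H$ be as in lemma \ref{lem:bundle} and its proof. We can write
\begin{displaymath}
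 L_i = L_0 + j(i)H + \pi^*P_i,
\end{displaymath}
 where the $P_i$ are line bundles on $Z$ and $j(i)$ increases weakly from $0$ to $k$. By Orlov's projective bundle formula, \cite{Orl92}, the categories
\begin{displaymath}
 \cB_j = \pi^*D^b(Z) \otimes L_0 \otimes H^{\otimes j}, \qquad 0 \leq j \leq k,
\end{displaymath}
 form a semiorthogonal decomposition of $D^b(X)$. The $L_i$ with $j(i) = j$ generate a subcategory $\cA_j \subset \cB_j$, and the $\cA_j$ also form a semiorthogonal decomposition of $D^b(X)$. The components of an object in such a decomposition are unique, so $\cA_j = \cB_j$. In particular, the $P_i$ with $j(i) = 0$ form a full exceptional sequence on $Z$. Its steps are globally generated, since their pullbacks are. By induction, $Z$ is a tower of projective bundles, and so is $X$.

 Conversely, let $(P_0,\ldots,P_q)$ be a full and free exceptional sequence on $Z$, and let $\pi: X \ra Z$ be the projectivization of a vector bundle of rank $k+1$. Choose a relative hyperplane bundle $H$ for which $H + \pi^*(P_0 - P_q)$ is globally generated. Order the bundles $jH + \pi^*P_i$, for $0 \leq j \leq k$, first by $j$ and then by $i$. They form a full exceptional sequence, again by \cite{Orl92}, and it is free.
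\end{proof}

\section{Effective steps}
\label{sec:eff}

Full sequences that are strong and effective exist on varieties other than towers.

\begin{eg}
 Let $X$ be the blowup of $\P^2$ at two points, with exceptional curves $E_1$ and $E_2$, and let $H$ be the pullback of a line. Consider
\begin{displaymath}
 (\cO,\ \cO(E_1),\ \cO(H-E_2),\ \cO(H),\ \cO(2H-E_2)).
\end{displaymath}
 Each difference $L_j - L_i$, for $i < j$, is the class of a smooth rational curve of self-intersection at least $-1$. So the sequence is exceptional, strong and effective. It generates $\cO_{E_1}(-1)$, $\cO_{E_2}$ and $\cO(2H)$, and it is therefore full. By theorem \ref{thm:2}, $X$ has no full and free sequence.
\end{eg}

For the rest of this section, $n \geq 2$ and $(L_0,\ldots,L_m)$ is strong, effective and generically full. Take the indices $a_k$ from proposition \ref{prop:cut}. Choose a birational morphism from a smooth projective variety, $\mu: Y \ra X$, which resolves the $n$ linear systems. Then
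\begin{displaymath}
 \mu^*(L_{a_k} - L_{a_{k-1}}) = M_k + F_k,
\end{displaymath}
where the moving part $M_k$ is globally generated and the fixed part $F_k$ is effective. The $M_k$ satisfy \eqref{eq:ranks}. We are free to replace $Y$ by a higher smooth model and the $M_k$ and $F_k$ by their pullbacks. The sums $G_l$ no longer telescope, so \eqref{eq:tail} needs an argument.

\begin{lem}
 $H^n(Y,-G_1) = 0$.
\label{lem:first}
\end{lem}

\proof The dual space, $H^0(Y,K_Y + G_1)$, embeds in $H^0(Y,K_Y + \mu^*(L_m - L_0))$, which vanishes by \eqref{eq:adj}. \qed

\begin{lem}
 $H^{n-1}(Y,-G_2) = 0$.
\label{lem:second}
\end{lem}

\proof If $\nu(G_2) = n$, this is theorem \ref{thm:vanish}. Otherwise, $\nu(G_2) = n-1$. Take the Stein factorization of the morphism defined by $|G_2|$, and pass to higher models. We obtain a morphism $g: Y \ra Z$ with connected fibers onto a smooth projective variety of dimension $n-1$, and a line bundle $P$ on $Z$ with $G_2 = g^*P$.

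The bundles $M_2,\ldots,M_n$ are trivial on a general fiber of $g$, so ratios of their sections lie in $\C(Z)$. By lemma \ref{lem:first}, proposition \ref{prop:koszul} applies with $p = 1$, and the field $K'$ appearing there is $\C(Z)$. Hence, a general fiber of $g$ is $\P^1$. If $B$ is a line bundle of negative degree on such a fiber, then $g_*B = 0$, and the Leray spectral sequence gives
\begin{equation}
 H^1(Y,B) = H^0(Z,R^1g_*B).
\label{eq:leray}
\end{equation}
Using theorem \ref{thm:kollar}, we see that
\begin{displaymath}
 H^{n-1}(Y,-G_2)^* \cong H^1(Y,K_Y + G_2) \cong H^0(Z,K_Z + P).
\end{displaymath}
Let $h$ be the dimension of this space, and assume that $h > 0$. Set $F = F_2 + \cdots + F_n$, so that $G_2 + F = \mu^*(L_m - L_{a_1})$.

First, suppose that no component of $F$ dominates $Z$. Then the map
\begin{displaymath}
 R^1g_*(K_Y + G_2) \ra R^1g_*(K_Y + G_2 + F)
\end{displaymath}
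is an isomorphism at the generic point of $Z$. Its source is a line bundle, so it is injective. By \eqref{eq:leray}, $H^1(Y,K_Y + G_2 + F)$ is nonzero. This contradicts \eqref{eq:adj}.

Next, suppose that a component $B_1$ of $F$ dominates $Z$. Since $M_1$ is big and globally generated, a general member of $|M_1|$ has a component $B_2 \neq B_1$ that dominates $Z$. The line bundle
\begin{displaymath}
 \mu^*(L_m - L_0) - G_2 - B_1 - B_2
\end{displaymath}
has a nonzero section. This remains true if we pass to a higher model and replace $B_1$ and $B_2$ by their strict transforms, so we may assume that they are smooth and disjoint. We have the residue sequence
\begin{displaymath}
 H^0(Y,K_Y + G_2 + B_1 + B_2) \ra \bigoplus_{i=1}^2 H^0(B_i,K_{B_i} + G_2|_{B_i}) \ra H^1(Y,K_Y + G_2).
\end{displaymath}
Each $B_i \ra Z$ is surjective and generically finite, so pulling back forms embeds $H^0(Z,K_Z + P)$ in each summand of the middle term. The middle term therefore has dimension at least $2h$, while the right term has dimension $h$. So the left term is nonzero, and then so is $H^0(Y,K_Y + \mu^*(L_m - L_0))$. This also contradicts \eqref{eq:adj}. \qed

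\begin{proof}[Proof of theorem \ref{thm:3}]
 By lemmas \ref{lem:first} and \ref{lem:second}, proposition \ref{prop:koszul} applies with $p = 2$. It gives $\C(X) = K'(f_1,f_2)$, with $f_1$ and $f_2$ algebraically independent over $K'$. Take for $W$ any model of $K'$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:1}]
 If $n = 3$, we may take $W$ to be a smooth projective curve. Its genus is $h^1(X,\cO_X) = 0$, so $X$ is rational. For the converse, the sequence pulled back from $\P^3$ in the proof of theorem \ref{thm:1} is strong, effective and generically full.
\end{proof}

\begin{rmk}
 By proposition \ref{prop:koszul}, $X$ would be rational in every dimension if \eqref{eq:tail} held for $l \geq 3$ as well. We have not been able to prove this. The difficulty comes from components of the $F_k$ that dominate the image of the morphism defined by $|G_l|$, and such components do occur. Take the second Hirzebruch surface, with negative section $C$ and fiber $f$. The sequence
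\begin{displaymath}
 (\cO,\ \cO(C+f),\ \cO(C+2f),\ \cO(2C+3f))
\end{displaymath}
 is full, strong and effective. Here $a_1 = 2$, $M_2 = f$, and $F_2 = C$.
\label{rmk:missing}
\end{rmk}

\end{document}
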